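\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\textit}

\title{Contact Representations of Graphs with Cubes and Near-Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alam, Evans, Kobourov, Pupyrev, Toeniskoetter and Ueckerdt represented every 3-connected planar graph simultaneously with its dual by axis-aligned boxes in 3D whose contacts are proper, that is, of positive area. We show that all the boxes can be taken arbitrarily close to cubes: for every $\eps>0$ there is such a representation in which each box has aspect ratio at most $1+\eps$. This is best possible, since we exhibit a planar 3-tree for which $\eps=0$ cannot be achieved. Without the dual, exact cubes suffice. We prove that every planar graph has a proper contact representation with cubes, which answers a question of Bremner et al.\ and of Alam et al.
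\end{abstract}

\section{Introduction}

In a \df{contact representation} of a graph, the vertices are interior-disjoint geometric objects, and two objects touch exactly when their vertices are adjacent. Every planar graph has such a representation with disks~\cite{Koe36} and with triangles~\cite{FMR94}. In 3D the most studied objects are \df{boxes}, that is, products of three closed intervals of positive length. Two boxes make a \df{proper contact} if their intersection is a rectangle of positive area. A representation is \df{proper} if adjacent vertices make proper contacts and non-adjacent vertices have disjoint boxes. Thomassen~\cite{Tho86} proved that every planar graph has a proper box-contact representation.

Alam et al.~\cite{AEK+15} extended this result to a plane graph together with its dual. Among the vertices and faces of a 3-connected plane graph, call two \df{related} if they are adjacent vertices, faces sharing an edge, or a vertex and an incident face. A \df{proper primal-dual representation} assigns a box to every vertex and face so that:
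\begin{enumerate}[(i)]
\item the boxes of the vertices and inner faces make proper contacts when they are related, and are disjoint otherwise;
\item the box of the outer face, called the \df{shell}, contains all other boxes, and its boundary meets exactly those that are related to the outer face.
\end{enumerate}
The main theorem of~\cite{AEK+15} is that every 3-connected plane graph has such a representation, and that one can be found in linear time. The theorem gives no constant bound on the aspect ratios of the boxes. Our first result bounds them by any constant larger than~1. An \df{$\eps$-cube} is a box whose longest side is at most $1+\eps$ times its shortest side.

\begin{theorem}\label{thm:near}
For every $\eps>0$, every 3-connected plane graph has a proper primal-dual representation in which every box is an $\eps$-cube and the shell is a cube.
\end{theorem}

The \df{prime} optimal 1-planar graphs are the graphs of the above relation on the vertices and faces of 3-connected plane graphs; see~\cite{AEK+15}. Hence the shelled representations obtained there for this class improve in the same way.

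\begin{corollary}
For every $\eps>0$, every prime 1-planar graph has a proper shelled contact representation with $\eps$-cubes.
\end{corollary}

The constant in Theorem~\ref{thm:near} cannot be lowered to~1.

\begin{theorem}\label{thm:no}
There is a 3-connected planar graph that, for every choice of the outer face, has no proper primal-dual representation in which all vertices and inner faces are cubes.
\end{theorem}

It is natural to ask whether exact cubes suffice when only the graph itself is represented. Felsner and Francis~\cite{FF11} represented every planar graph by touching cubes, but some of their contacts may have zero area. Bremner et al.~\cite{BEF+12} asked whether all contacts can be made proper. The question is repeated in~\cite{CKU13} and is the third open problem of~\cite{AEK+15}. Positive answers are known for partial planar 3-trees and some grids~\cite{BEF+12}, and for nested maximal outerplanar graphs~\cite{AKK15}. To our knowledge the general case has remained open. We settle it.

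\begin{theorem}\label{thm:cube}
Every planar graph has a proper contact representation with cubes.
\end{theorem}

Both constructions start from a tiling by equilateral triangles, obtained from Schramm's Convex Packing Theorem~\cite{Sch90}. Gon\c{c}alves, L\'ev\^eque and Pinlou~\cite{GLP12} used that theorem to represent 4-connected triangulations by homothetic triangles. They also found primal-dual representations by triangles of unrestricted shapes. The ideas of erecting a cube on each triangle, and of placing the inside of a separating triangle in a corner formed by three cubes, are due to Felsner and Francis~\cite{FF11}.

The difficulty lies at the points where six triangles meet. There the cubes touch only along edges, and an arbitrarily large part of the graph may have collapsed to the point. For intersection representations in the plane such points are removed in~\cite{GLP19} by letting the triangles overlap, which is not allowed here. For Theorem~\ref{thm:near} we open each such point into a small box and fill it recursively. For Theorem~\ref{thm:cube} we apply a strictly convex function to one coordinate, which produces the missing overlap at all such points at once.

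Our improvement concerns the shapes and not the running time. Schramm's theorem rests on a fixed-point argument, and we do not obtain a polynomial-time algorithm.

\section{Preliminaries}

Section~\ref{sec:patch} introduces the graphs on which we use induction, and Section~\ref{sec:tri} relates triangles to cubes. Section~\ref{sec:tiling} proves the tiling lemma behind both constructions. Indices $i,j,k$ are taken modulo~3, and $\{i,j,k\}=\{1,2,3\}$ whenever they occur together.

\subsection{Patches}\label{sec:patch}

A \df{patch} is a simple bipartite plane graph $Q$, with white and black \df{nodes}, such that:
\begin{enumerate}[(1)]
\item the outer face is bounded by a 6-cycle $V_1F_3V_2F_1V_3F_2$, with each $V_i$ white and each $F_i$ black;
\item every inner face is bounded by a 4-cycle, and every 4-cycle bounds an inner face.
\end{enumerate}
These are the irreducible dissections of the hexagon studied by Fusy, Poulalhon and Schaeffer~\cite{FPS08}. Two nodes are \df{related}, written $t\sim t'$, if they lie on a common inner face. The part of a patch on and inside any 6-cycle is again a patch. A \df{chord} is an edge $V_iF_i$. A patch with a chord has just two inner faces and no inner node, while a chordless patch has an inner node.

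Two nodes have at most two common neighbors, because one of the 4-cycles of a plane $K_{2,3}$ encloses a node. Moreover, if $F_j$ and $F_k$ have a common neighbor $w\ne V_i$, then $V_iF_jwF_k$ is a face, and so $V_i$ has degree~2.

\subsection{Triangles and Cubes}\label{sec:tri}

Let $\Pi$ be the plane $x_1+x_2+x_3=1$. Let $c_1,c_2,c_3$ be the unit vectors and $\Delta\subset\Pi$ their convex hull. We compare vectors coordinatewise. A \df{white triangle} is a set $\{x\in\Pi:x\ge p\}$ with \df{size} $s=1-\sum p_i\ge0$. A \df{black triangle} is a set $\{x\in\Pi:x\le q\}$ with size $s=\sum q_i-1\ge0$. A triangle of size $0$ is a point and is called \df{degenerate}. The \df{$i$-side} of a non-degenerate triangle is the side on which $x_i$ is constant, and its \df{$i$-corner} is the opposite corner.

The bounding box of a non-degenerate triangle is the cube $p+[0,s]^3$ or $q-[0,s]^3$, and it meets $\Pi$ exactly in the triangle. Of its two facets perpendicular to the $x_i$-axis, the \df{side facet} contains the $i$-side and the \df{tip facet} contains the $i$-corner.

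A triangle with a corner at $o$ occupies one of six $60^\circ$ \df{sectors} at $o$, and its cube occupies an octant at $o$. For the $i$-corner of a white triangle, this octant is negative in coordinate $i$ only. For the $i$-corner of a black triangle, it is positive in coordinate $i$ only.

For triangles of one color, the next observation underlies~\cite{FF11}.

\begin{lemma}\label{lem:disjoint}
Disjoint triangles have disjoint cubes.
\end{lemma}
\begin{proof}
Suppose the cubes meet. If the triangles have different colors, then $p\le q$, and the segment $pq$ meets $\Pi$ in a point of both triangles. Let both be white, given by $p$ and $p'$. After exchanging them, $p'$ exceeds $p$ in at most one coordinate. As the cubes meet, it does so by at most the size $s$ of the first triangle. So the coordinate sum of $\max(p,p')$ is at most~1, and the triangles meet. The case of two black triangles is symmetric.
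\end{proof}

We use the following result of Schramm~\cite{Sch90}; see also its formulation in~\cite{FSS18}.

\begin{theorem}[Convex Packing Theorem]\label{thm:schramm}
Let $T$ be a simple plane triangulation. Divide a simple closed curve $C$ into three arcs, one for each outer vertex. For each inner vertex $v$ let $P_v$ be a compact convex set with more than one point. Then the inner vertices can be represented by interior-disjoint sets in the closed region bounded by $C$, the set for $v$ being a point or a positively homothetic copy of $P_v$, so that the sets or arcs of any two adjacent vertices intersect.
\end{theorem}

The theorem allows both collapsed sets and extra contacts. The next lemma shows that in our setting they occur in only one way.

\subsection{Tilings}\label{sec:tiling}

Suppose that each node $t$ of a patch is assigned a triangle $S_t$ of its color. Call $t$ \df{small} if $S_t$ is degenerate and \df{large} otherwise. A \df{tile} is the triangle of a large node other than $F_1,F_2,F_3$. A \df{junction} is a corner of a tile other than $c_1,c_2,c_3$.

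\begin{lemma}\label{lem:tiling}
Every chordless patch $Q$ has such an assignment with the following properties.
\begin{enumerate}[(a)]
\item $S_{F_i}$ is the mirror image of $\Delta$ in its $i$-side, and $S_{V_i}=\{x\in\Delta:x_i\ge a_i\}$ for some $0<a_i\le1$. The tiles are interior-disjoint and their union is $\Delta$. The tile containing $c_i$ is white.
\item Related nodes have intersecting triangles. Conversely, an inner node and an outer node with intersecting triangles are related.
\item Every junction $o$ is of one of two kinds.
\begin{itemize}
\item A \df{4-junction} lies in the triangles of exactly four large nodes, and these form a face of $Q$. Three of them have a corner at $o$. The fourth, the \df{flat node}, has $o$ in the relative interior of a side. It is some $F_i$ or has degree at least~4.
\item A \df{6-junction} lies in the triangles of exactly six large nodes. All are inner nodes and have a corner at $o$. In their order around $o$ they form a 6-cycle, which bounds a patch $Q_o$.
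\end{itemize}
\item The inner nodes of $Q_o$ are small, and every small inner node of $Q$ is an inner node of exactly one $Q_o$. Two nodes of $Q_o$ that are related in $Q$ are related in $Q_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Packing.} In each inner face draw the diagonal between the black nodes. If $V_i$ has degree~2, delete it, so that the diagonal $F_jF_k$ becomes an outer edge. Otherwise add an outer edge $F_jF_k$ enclosing $V_i$. By the remarks in Section~\ref{sec:patch}, the result is a simple triangulation with outer face $F_1F_2F_3$.

Apply Theorem~\ref{thm:schramm} with the $i$-side of $\Delta$ as the arc of $F_i$, and with a triangle of its own color for each other node. Replace the arc of $F_i$ by the black triangle with $q=(1,1,1)-c_i$, and put $S_{V_i}=\{c_i\}$ if $V_i$ was deleted. Since $S_{V_i}$ meets the $j$-side and the $k$-side of $\Delta$, it has the form in (a) with $0\le a_i\le 1$.

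Let $e$ be an inner face with black nodes $f,g$, whose triangles are given by $q_f,q_g$. The set $S_f\cap S_g$ is a black triangle without interior, so it is the single point $m_e=\min(q_f,q_g)$. For a white node $u$ of $e$, the triangle $S_u$ meets $S_f$ and $S_g$. Hence its defining point $p_u$ satisfies $p_u\le q_f$ and $p_u\le q_g$, and so $m_e\in S_u$. Thus $m_e$ lies in all four triangles of $e$, which gives the first half of (b).

Add a white node $\infty$ in the outer face and join it to $F_1,F_2,F_3$. This creates three faces $O_i=\infty F_jV_iF_k$, and we put $m_{O_i}=c_i$.

\textbf{Covering.} Consider the dual of this quadrangulation of the sphere, with the dual face of $\infty$ removed. It is a disk. Map each dual vertex $e$ to $m_e$ and each dual edge linearly. Map the dual face of a node $t$ continuously into the convex set $H_t=\operatorname{conv}\{m_e:t\text{ lies on }e\}\subseteq S_t$. The boundary of the disk runs once around the boundary of $\Delta$, so the image contains $\Delta$. Hence the tiles cover $\Delta$. All but finitely many interior points of a tile $S_t$ lie in no other triangle, so $H_t=S_t$. In particular, every corner of a tile $S_t$ equals $m_e$ for some face $e$ at $t$.

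\textbf{Counting.} Call an edge \df{long} if its two incident faces have different points $m_e$. The segment between these points lies in the triangles of its ends (other than $\infty$). Let $L$ be the plane graph formed by the long edges, and let $N$ be the number of tiles. The nodes of $L$ are $\infty,F_1,F_2,F_3$ and the $N$ nodes of the tiles, and each has degree at least~2 in $L$.

Call the faces of $L$ \df{regions}. All faces $e$ within a region $R$ have the same point, which we denote by $m_R$. Each boundary walk of $R$ has even length at least~4. Let $\ell(R)$ be the total length of these walks. Euler's formula gives
\[
\sum_R\bigl(\ell(R)/2-1\bigr)\le N+2,
\]
with equality only if $L$ is connected.

Let $\kappa(R)$ be the number of nodes on the boundary of $R$ whose triangle is a tile with a corner at $m_R$. The covering step gives $\sum_R\kappa(R)\ge3N$. We claim that
\begin{equation}\label{eq:kappa}
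\kappa(R)\le3\bigl(\ell(R)/2-1\bigr).
\end{equation}
There are only six sectors, so $\kappa(R)\le6$. This proves the claim for $\ell(R)\ge6$, with strict inequality for $\ell(R)\ge8$. If $\ell(R)=4$, the boundary is a 4-cycle, and the triangles of consecutive nodes share a segment starting at $m_R$. If $\kappa(R)$ were~4, we would have four distinct sectors, each next to the following one cyclically. This is impossible, so \eqref{eq:kappa} holds.

The faces $O_i$ lie in three different regions. Only one tile contains $c_i$, so for each of these regions $\kappa\le1$, and \eqref{eq:kappa} holds with slack at least~2. Therefore
\[
3N\le\sum_R\kappa(R)\le3(N+2)-6=3N,
\]
and equality holds throughout. Thus $L$ is connected, and every corner of every tile is counted exactly once. The regions of the $O_i$ have $(\ell,\kappa)=(4,1)$. Every other region has $(\ell,\kappa)=(4,3)$ or $(6,6)$, and is the inside of a cycle of $Q$.

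\textbf{The regions.} The region of $O_i$ is bounded by a cycle $\infty F_jwF_k$, where $S_w$ is the tile containing $c_i$. So $w$ is white. Either $w=V_i$, or $V_iF_jwF_k$ is a face and $V_i$ was deleted. In both cases the region contains no inner node of $Q$. If $a_i=0$, then $V_i$ would be the node $w$ belonging to $c_j$, and $V_iF_i$ would be a chord. This completes (a).

A region with $(\ell,\kappa)=(4,3)$ is a face of $Q$. Its point is not a $c_i$, so the fourth triangle has $m_R$ in the relative interior of a side. If that triangle is a tile, then its three corners and $m_R$ come from four different faces, so its node has degree at least~4.

A region with $(\ell,\kappa)=(6,6)$ is bounded by six nodes that occupy the six sectors at $m_R$ in order. Thus $m_R$ is interior to $\Delta$. All corners of $S_{V_i}$ lie on the boundary of $\Delta$, so the six nodes are inner nodes.

In both cases the triangles on the boundary of $R$ cover a neighborhood of $m_R$, so no further large node contains $m_R$. No corner is counted twice, so different regions have different points. This proves (c).

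The small inner nodes are the nodes inside the regions of length~6. Two non-consecutive boundary nodes of $Q_o$ have triangles meeting only in $o$. So a face containing both has the point $o$ and lies in $Q_o$. This gives (d).

Finally, suppose the triangles of an inner node $t$ and an outer node $t'$ meet. No 6-junction lies in $S_{t'}$, so $t$ is large, and $S_t\cap S_{t'}$ contains a 4-junction or some $c_i$. In the first case $t\sim t'$ by (c). In the second case $t$ is the node $w$ above, and $t'$ lies on the face $V_iF_jwF_k$. This completes (b).
\end{proof}

\section{Primal-Dual Representations with Near-Cubes}

We derive Theorem~\ref{thm:near} from a statement about patches. A \df{framed representation} of a chordless patch consists of a box $\Omega=[0,a_1]\times[0,a_2]\times[0,a_3]$, the \df{frame}, and a box $B_t\subseteq\Omega$ for each inner node $t$, such that:
\begin{enumerate}[(i)]
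\item $B_t$ and $B_{t'}$ make a proper contact if $t\sim t'$, and are disjoint otherwise;
\item $B_t$ meets the facet $x_i=0$ if and only if $t\sim F_i$, and meets the facet $x_i=a_i$ if and only if $t\sim V_i$.
\end{enumerate}
To a patch with the chord $V_iF_i$ we assign the empty, flat frame with $a_i=0$ and $a_j=a_k=1$.

\begin{lemma}\label{lem:frame}
For every $\eps>0$, every chordless patch has a framed representation in which each $B_t$ is an $\eps$-cube.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:near} from Lemma~\ref{lem:frame}]
Let $v_1,v_2,v_3$ be three outer vertices of the 3-connected plane graph $G$. Take the vertices of $G$ as white nodes and its inner faces as black nodes, joined by incidence. Add black nodes $F_1,F_2,F_3$, and join $F_i$ to the vertices of the outer path from $v_j$ to $v_k$ that avoids $v_i$. Add white nodes $V_1,V_2,V_3$, and join $V_i$ to $F_j$ and $F_k$.

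The resulting graph $Q$ has one inner face for each edge of $G$, together with the three faces $V_iF_jv_iF_k$. Two faces of a 3-connected plane graph share at most one vertex or one edge. Also, the only common neighbors of $F_j$ and $F_k$ are $v_i$ and $V_i$. Hence every 4-cycle of $Q$ bounds a face, and $Q$ is a chordless patch.

Two inner nodes are related in $Q$ exactly when they are related in $G$. An inner node is related to some $F_i$ exactly when it is related to the outer face of $G$. So a framed representation of $Q$, with the shell $[0,M]^3$ for any $M>\max a_i$, is the required representation.
\end{proof}

We prove Lemma~\ref{lem:frame} by induction on the number of inner nodes. The construction comes first and its verification second.

\subsection{Construction}

Take the tiling of $Q$ from Lemma~\ref{lem:tiling}, and let $\Omega$ be given by its numbers $a_i$. At a 6-junction $o$, let $V_i^o$ be the white node and $F_i^o$ the black node whose $(i+1)$-corner is $o$. Their order around $o$ is $V_1^oF_3^oV_2^oF_1^oV_3^oF_2^o$, and we use this labeling for $Q_o$. The patch $Q_o$ has fewer inner nodes than $Q$. Fix a framed representation of it with $\eps$-cubes, or the flat frame if it has a chord. Denote the side lengths of its frame by $a_1^o,a_2^o,a_3^o$.

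We now move each facet of the cube of each tile by $O(\delta)$, where $\delta>0$ is small.

\paragraph{Side facets.} Cut the maximal segments in the union of the sides of the tiles at all 6-junctions, and call the pieces \df{walls}. They play the role of the flats of an orthogonal surface~\cite{FZ08}. Each side of a tile lies in one wall. A wall on which $x_i$ is constant has \df{direction} $i$. Two walls of direction $i$ end at a 6-junction $o$. The \df{first} separates $F_i^o$ from $V_{i+1}^o$, and the \df{second} separates $V_i^o$ from $F_{i+1}^o$.

Assign a \df{level} to every wall so that, at each 6-junction $o$ and for each $i$, the level of the second wall exceeds the level $b_i^o$ of the first by $\delta a_i^o$. The walls of a maximal segment form a path. So we may give one of them its original coordinate as its level, and the other levels are then determined. The sides of $\Delta$ and the $i$-side of a large $S_{V_i}$ contain no 6-junction, so they keep their coordinates. Move every side facet to the level of its wall.

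\paragraph{Tip facets at the points $c_i$.} These stay in place.

\paragraph{Tip facets at a 4-junction $o$.} Let $t_0,t_1,t_2,t_3$ be the nodes around $o$, with $t_0$ flat. If one of $t_1,t_3$ is an outer node, let $t_1$ be outer. Let $i$ be the direction of the wall containing the side of $t_0$ through $o$. Let $k$ be the direction of the wall between $t_1$ and $t_2$, and $j$ that of the wall between $t_2$ and $t_3$. Then $o$ is the $j$-corner of $t_1$, the $i$-corner of $t_2$, and the $k$-corner of $t_3$.

Move these three tip facets to the levels of the walls of directions $j$, $i$ and $k$, respectively. Then move the tip facet of $t_1$ outwards by a further $\delta$.

\paragraph{Tip facets at a 6-junction $o$.} Use the local coordinates $y=(x-b^o)/\delta$. Put $\gamma_i=0$ if $V_i^o\sim V_{i+1}^o$ and $\gamma_i=\delta$ otherwise. Put $\gamma_i'=0$ if $F_i^o\sim F_{i+1}^o$ and $\gamma_i'=\delta$ otherwise. Place the tip facets so that, near $o$, the six boxes are
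\begin{equation}\label{eq:six}
\begin{aligned}
V_i^o&:& y_i&\ge a_i^o,& y_{i+1}&\le a_{i+1}^o-\gamma_i,& y_{i+2}&\ge0,\\
F_i^o&:& y_i&\le0,& y_{i+1}&\ge\gamma_i',& y_{i+2}&\le a_{i+2}^o.
\end{aligned}
\end{equation}
In each row the middle inequality defines the tip facet. The other two describe the side facets, which have already been placed. Finally, put the representation of $Q_o$ into the box $\{0\le y\le a^o\}$.

\medskip
By Lemma~\ref{lem:tiling}(d), every inner node now has a box. We discard the boxes of the $V_i$.

\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
We show that the construction works for all sufficiently small $\delta$. The boxes of small nodes are scaled $\eps$-cubes. The boxes of large nodes tend to cubes as $\delta\to0$, so they are $\eps$-cubes too.

\textbf{Two large inner nodes.} If their tiles are disjoint, the nodes are unrelated. Their cubes are then disjoint by Lemma~\ref{lem:disjoint}, and remain so. Otherwise the tiles have a common junction $o$, and there are three cases.

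First, the nodes may be consecutive around $o$. Then they are related and their tiles share a segment of a wall. Their boxes lie on opposite sides of the level of this wall, and both have a facet at that level. The shared segment has positive extent in the other two coordinates, so the contact is proper.

Second, they may be opposite at a 4-junction, and hence related. The boxes of $t_0$ and $t_2$ abut in coordinate $i$. They overlap in the other two coordinates, because $o$ is in the relative interior of the side of $t_0$. The boxes of $t_1$ and $t_3$ abut in coordinate $k$. They overlap by $\delta$ in coordinate $j$, and they overlap in coordinate $i$ since they lie on the same side of the wall of $t_0$. Both contacts are proper.

Third, they may be non-consecutive at a 6-junction. We use \eqref{eq:six} and omit the superscript $o$. The boxes of $V_i$ and $V_{i+1}$ have a gap $\gamma_i$ in coordinate $i+1$, so they are disjoint if unrelated. If they are related, their intersection near $o$ is
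\[
y_{i+1}=a_{i+1},\qquad y_i\ge a_i,\qquad 0\le y_{i+2}\le a_{i+2}-\gamma_{i+1}.
\]
This has positive area, because $a_{i+2}>0$. Indeed, a chord $V_{i+2}F_{i+2}$ would make $V_i$ and $V_{i+1}$ unrelated, by Lemma~\ref{lem:tiling}(d). In the same way, $F_i$ and $F_{i+1}$ are disjoint if unrelated, and otherwise they meet in
\[
y_{i+1}=0,\qquad y_i\le0,\qquad\gamma'_{i+1}\le y_{i+2}\le a_{i+2}.
\]
The boxes of $V_i$ and $F_i$ have a gap $a_i$ in coordinate $i$. It vanishes exactly when $V_iF_i$ is a chord, that is, when the two are related. In that case they meet in the rectangle $y_i=0$, $\gamma_i'\le y_{i+1}\le1-\gamma_i$, $0\le y_{i+2}\le1$.

\textbf{Small nodes.} Let $t$ be an inner node of $Q_o$. All nodes related to $t$ belong to $Q_o$. The box $B_t$ lies within $O(\delta)$ of $o$. The point $o$ is interior to $\Omega$, and it lies in the cubes of only the six nodes around it. So $B_t$ misses the boundary of $\Omega$ and the boxes of all nodes outside $Q_o$.

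Its contacts with the other inner nodes of $Q_o$ are correct by induction. By \eqref{eq:six}, the box of $V_i^o$ lies beyond the facet $y_i=a_i^o$ of the inserted frame, and covers that facet except for a strip of width at most $\delta$. The same holds for $F_i^o$ and the facet $y_i=0$. Thus $B_t$ makes a proper contact with one of these boxes if it meets the corresponding facet, and is disjoint from it otherwise. This is what is required.

\textbf{The frame.} Let $t$ be a large inner node. Its tile lies in $\Omega$, and hence so does its cube. The cube meets the facet $x_i=0$ exactly when $S_t$ meets $S_{F_i}$, and it meets the facet $x_i=a_i$ exactly when $S_t$ meets $S_{V_i}$. By Lemma~\ref{lem:tiling}(b), these are the required incidences.

It remains to check that a facet of the cube contained in the boundary of $\Omega$ is not moved. For a side facet this follows from the choice of levels. For a tip facet perpendicular to the $x_i$-axis there are three possibilities:
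\begin{itemize}
\item the corresponding corner is $c_i$;
\item it is a 4-junction with $t=t_2$ and flat node $F_i$ or $V_i$;
\item it is an endpoint of the $i$-side of $S_{V_i}$, which is a 4-junction with $t_1=V_i$ and $t_3=t$.
\end{itemize}
In each case our rules leave the facet in place.
\end{proof}

\section{Representations with Cubes}

We turn to exact cubes. They fail for primal-dual representations, as we show first, but they suffice for every planar graph alone. In this section we also write $x,y,z$ for $x_1,x_2,x_3$. The \df{size} of a cube is its side length.

\subsection{A Graph with no Primal-Dual Cube Representation}

Fix a proper primal-dual representation in which all vertices and inner faces are cubes, and identify them with their cubes. We use the fact that pairwise intersecting boxes have a common point.

Let $t$ be a vertex of degree~3 whose three faces are inner triangles. Let $u_1,u_2,u_3$ be its neighbors, and let $g_i$ be the face at $t$ that avoids $u_i$. Among these seven cubes, only the pairs $u_i,g_i$ are disjoint.

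Each such pair leaves a gap on some coordinate axis, and the projections of the other five cubes contain this gap. So the three pairs use three different axes. The cube $t$ contains the product of the three closed gaps, and each of the other six cubes covers one facet of this product. As the interiors are disjoint, $t$ equals the product. Thus \emph{the six cubes cover the six facets of $t$, with $u_i$ opposite to $g_i$}.

For two of these cubes $A,B$ on adjacent facets, say that $A$ \df{overhangs} $B$ if $A$ extends beyond the plane of the facet covered by $B$. The dimension of $A\cap B$ is one plus the number of overhangs between them. This gives the first of the following two rules, and the second is immediate.
\begin{enumerate}[(O1)]
\item Of two cubes on adjacent facets, exactly one overhangs the other.
\item A cube of the same size as $t$ overhangs nothing. A larger one overhangs at least one cube from each of the other two opposite pairs.
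\end{enumerate}
Say that $t$ \df{stands on} $u_1$ if the facet covered by $u_1$ lies in the relative interior of a facet of $u_1$. In that case we call $u_2,u_3,g_2,g_3$ the \df{lateral} cubes.

\begin{lemma}\label{lem:stand}
If $t$ stands on $u_1$, then $g_1$ has the same size as $t$. Each lateral cube is larger than $t$ and overhangs exactly one of its two lateral neighbors.
\end{lemma}
\begin{proof}
The cube $u_1$ overhangs all lateral cubes. By (O1) and (O2), every lateral cube larger than $t$ therefore overhangs $g_1$. Suppose that $g_1$ is larger than $t$. Then it overhangs two adjacent lateral cubes. Both must have the size of $t$, so neither overhangs the other, contrary to (O1).

Hence $g_1$ has the size of $t$. All lateral cubes then overhang $g_1$, so they are larger than $t$. By (O2) each overhangs a lateral neighbor. There are only four adjacent lateral pairs, so each overhangs exactly one.
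\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Take an edge $ab$ and a path $w_1\dots w_{44}$, and join $a$ and $b$ to every $w_n$. For $1\le n\le43$, insert a vertex $t_n$ of degree~3 into the face $aw_nw_{n+1}$, and a vertex $t_n'$ of degree~3 into the face $bw_nw_{n+1}$. The result is a planar 3-tree. Its faces $f_n=t_nw_nw_{n+1}$ and $f_n'=t_n'w_nw_{n+1}$ share an edge. Suppose that it has a representation with cubes, and let $\rho$ be the rectangle $a\cap b$.

Each corner of $\rho$ lies in at most two of the cubes $w_n$, and at most two of the vertices $w_n$ lie on the outer face. Removing these at most ten vertices leaves at least 34 vertices in at most 11 subpaths. So four consecutive vertices remain, and we rename them $w_1,\dots,w_4$. All faces at $t_n$ and $t_n'$ are inner for $n=1,2,3$.

Each of the four cubes meets $\rho$, but avoids its corners and its relative interior. Consecutive ones have a common point in $\rho$. So all four meet the same side of $\rho$, which we place on the $x$-axis. Their $x$-intervals lie strictly inside this side. In particular, the size $s_n$ of $w_n$ is less than the sizes of $a$ and $b$.

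In a cross-section perpendicular to the $x$-axis, $a$, $b$ and $w_n$ are three squares that contain the origin and pairwise share a segment. So near the origin one of them fills a half-plane and the other two fill a quadrant each. It follows that the $x$-intervals of $w_1,\dots,w_4$ have disjoint interiors and abut in this order.

For $n\le3$, the $x$-intervals of $w_n$ and $w_{n+1}$ cannot both contain that of $t_n$. So one of these cubes, which we call $w$, covers a facet of $t_n$ perpendicular to the $x$-axis. Call the other one $w'$. The $(y,z)$-projection of $t_n$ lies in that of $w$, and the $x$-interval of $t_n$ lies in that of $w'$. The same reasoning applies to $t_n'$. Up to symmetry there are two cases.

\medskip\noindent
\textbf{Case 1: each $w_n$ fills the half-plane $z\ge0$.} Here $a$ lies in $\{y\le0,z\le0\}$ and $b$ in $\{y\ge0,z\le0\}$. The cube $t_1$ lies in $\{z\ge0\}$, so $a$ covers its bottom facet. Since $t_1$ misses $b$, it lies in $\{y<0\}$. Its $y$-interval lies in that of $w$, which contains $0$ and is shorter than that of $a$. Hence $t_1$ stands on $a$.

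By Lemma~\ref{lem:stand}, $f_1$ is a translate of $t_1$ in the $z$-direction, so $f_1\subset\{y<0\}$. Symmetrically $f_1'\subset\{y>0\}$. But $f_1$ and $f_1'$ must touch, a contradiction.

\medskip\noindent
\textbf{Case 2: $a$ fills the half-plane $y\le0$.} Let $b$ lie in $\{y\ge0,z\le0\}$, so that the $(y,z)$-projection of $w_n$ is $[0,s_n]^2$. Let $d>0$ be the largest $z$-coordinate in $a$. Fix $n\le 3$, and let $s,s'$ be the sizes of $w,w'$. The facet of $t_n$ covered by $a$ must lie in $y=0$, and $w'$ then covers its bottom facet. The cube $t_n'$ is treated in the same way. Therefore
\[
t_n=I\times[0,\tau]\times[s',s'+\tau],\qquad t_n'=I'\times[s',s'+\tau']\times[0,\tau'],
\]
where $s'+\tau\le\min(s,d)$ and $s'+\tau'\le s$. In particular, $w$ is the strictly larger of $w_n,w_{n+1}$ for both $t_n$ and $t_n'$, and $s'<d$. The intervals $I,I'$ both end at $w$.

The cube $t_n'$ stands on $b$, and $t_n$ stands on $a$ provided that $s<d$. At $t'_n$, the cube $w$ overhangs $w'$. By Lemma~\ref{lem:stand} it does not overhang the cube opposite to $w'$, so $\tau'=s-s'$. Likewise $\tau=s-s'$ if $s<d$.

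Suppose that three consecutive sizes are monotone, say $s_n<s_{n+1}<s_{n+2}$. The pair $w_{n+1},w_{n+2}$ gives $s_{n+1}<d$. So for the pair $w_n,w_{n+1}$ we have $\tau=\tau'$ and $I=I'$. Lemma~\ref{lem:stand} yields
\[
f_n=I\times[\tau,2\tau]\times[s_n,s_n+\tau],\qquad f_n'=I\times[s_n,s_n+\tau]\times[\tau,2\tau].
\]
Their intersection has the form $I\times J\times J$. It is not two-dimensional, a contradiction.

Otherwise $s_{n-1}>s_n<s_{n+1}$ for $n=2$ or $n=3$. Consider the pair $w'=w_n$, $w=w_{n+1}$. If $\tau=s_n$, then $t_n$ would meet $w_{n-1}$, to which it is not adjacent. So $w_n$ is larger than $t_n$. It does not overhang $a$, so it overhangs $f_n$. By (O1), $f_n\subset\{z\ge s_n\}$.

At $t_n'$, let $h$ be the lateral cube opposite to $w_{n+1}$, and let $\sigma>\tau'$ be its size. As $w_n$ does not overhang $w_{n+1}$, it overhangs $h$. So does $b$. Hence the $(y,z)$-projection of $h$ is $[s_n,s_n+\sigma]\times[0,\sigma]$. This overlaps the interior of the projection of $w_{n-1}$. So the $x$-intervals of $t_n'$ and $h$ both fit into that of $w_n$, and $2\tau'<\tau'+\sigma\le s_n$. By Lemma~\ref{lem:stand}, $f_n'\subset\{z\le2\tau'\}$. Thus $f_n'$ misses $f_n$, a contradiction.
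\end{proof}

\subsection{Cube-Contact Representations of Planar Graphs}

By adding vertices, every planar graph can be made an induced subgraph of a plane triangulation that avoids the three outer vertices. So Theorem~\ref{thm:cube} follows from the next lemma.

\begin{lemma}\label{lem:corner}
Let $T$ be a plane triangulation with outer vertices $F_1,F_2,F_3$. The graph induced by its inner vertices has a proper contact representation with cubes in the octant $\{x_1,x_2,x_3\ge0\}$, in which the cube of $v$ meets the plane $x_i=0$ if and only if $v$ is adjacent to $F_i$.
\end{lemma}

\begin{proof}
We use induction on the number of inner vertices, and may assume that there is at least one. Take the vertices of $T$ as black nodes and its inner faces as white nodes, joined by incidence. Add white nodes $V_i$ joined to $F_j$ and $F_k$. This is a chordless patch $Q$, and two black nodes are related exactly when they are adjacent in $T$.

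Apply Lemma~\ref{lem:tiling}. White nodes have degree at most~3, so all flat nodes are black. Every corner of a black tile is a junction. At a 4-junction the two black nodes are the flat node $u$ and a vertex $v$, and for some $i$ the $i$-corner of $S_v$ lies in the relative interior of the $i$-side of $S_u$.

At a 6-junction $o$, let $v_i$ denote the vertex whose $i$-corner is $o$. Any two of $v_1,v_2,v_3$ lie on a common triangular face of $T$, namely the white node $g$ between them. So they are adjacent. The edge $v_iv_j$ is a diagonal of a face of $Q$ that contains the path $v_igv_j$. Hence the triangle $v_1v_2v_3$ encloses the same vertices of $T$ as the boundary of $Q_o$. Let $T_o$ be the part of $T$ on and inside this triangle. It has fewer inner vertices than $T$, and every small vertex is an inner vertex of exactly one $T_o$.

\medskip\noindent
\textbf{The cubes of the large vertices.} Let $v$ be a large inner vertex, with cube $C_v$. For small $\delta>0$ we define a new cube $C_v'$, one coordinate at a time.

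\emph{The $x$-coordinate.} Let $\varphi(x)=x+\delta x^2$. The $x$-interval of $C_v'$ is the image under $\varphi$ of the $x$-interval of $C_v$. Its length is the size $s_v'$ of $C_v'$.

\emph{The $y$-coordinate.} If the 2-corner of $S_v$ is a 4-junction, let the \df{parent} of $v$ be its flat node. If it is a 6-junction, then $v=v_2$, and we let the parent be $v_3$. In both cases the 2-corner of $S_v$ lies on the 2-side of the parent. So the $y$-interval of $S_v$ begins where that of its parent ends. Following parents from $v$, we eventually reach $F_2$. Let $P(v)$ be this path, including $v$ and excluding $F_2$. The $y$-interval of $C_v'$ has the upper end
\[
Y(v)=\sum_{u\in P(v)}s_u'.
\]

\emph{The $z$-coordinate.} We define the upper ends $Z(v)$ of the $z$-intervals in increasing order of the lowest $z$-coordinate of $C_v$, starting from $Z(F_3)=0$. If the 3-corner of $S_v$ is a 4-junction with flat node $u$, the interval of $C_v'$ begins at $Z(u)$. If it is a 6-junction, then $v=v_3$, and the interval begins at $\min(Z(v_1),Z(v_2))-\delta$. In both cases the values on which it depends have already been defined.

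Clearly $C_v'\to C_v$ as $\delta\to0$. The purpose of $\varphi$ is the following inequality.

\medskip\noindent
\textbf{Claim.} \emph{At every 6-junction $o$ we have $Y(v_1)>Y(v_3)$.}

\smallskip
The $y$-intervals of the tiles on $P(v_1)$ subdivide $[0,o_2]$, and so do those on $P(v_3)$. For all but finitely many $y\in[0,o_2]$, let $u(y)\in P(v_1)$ and $w(y)\in P(v_3)$ be the vertices whose intervals contain $y$.

For a black tile $S_u$ given by $q$, the smallest $x$-coordinate of a point of $S_u$ at height $y$ is $\lambda_u(y)=1-y-q_3$. As $y$ runs through the $y$-interval of $S_u$, this value runs at unit speed through its $x$-interval. Hence $s_u'=\int\varphi'(\lambda_u(y))\,dy$, with the integral taken over the $y$-interval of $S_u$. Summing along both paths gives
\begin{equation}\label{eq:int}
Y(v_1)-Y(v_3)=2\delta\int_0^{o_2}\bigl(\lambda_{u(y)}(y)-\lambda_{w(y)}(y)\bigr)\,dy .
\end{equation}
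Once the paths share a vertex, they coincide. So there is a $y^*\in[0,o_2)$ such that $u(y)\ne w(y)$ above $y^*$ and $u(y)=w(y)$ below $y^*$.

Draw a strictly $y$-monotone curve along each path. It starts at $o$ and passes through the interior of each tile of the path to the 2-corner of that tile. The two curves do not meet at heights in $(y^*,o_2)$. Indeed, a common point cannot be interior to a tile, so it would be the 2-corner of two different black tiles, and these tiles would overlap.

Just below $o_2$, the curve in $S_{v_1}$ has $x>o_1$ and the curve in $S_{v_3}$ has $x<o_1$. So the first curve has the larger $x$-coordinate throughout $(y^*,o_2)$. At such a height the sections of $S_{u(y)}$ and $S_{w(y)}$ are interior-disjoint segments, and each contains the point of its curve in its interior. Thus the integrand in \eqref{eq:int} is positive above $y^*$ and zero below. This proves the claim.

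\medskip\noindent
\textbf{Contacts between large vertices.} Let $\delta$ be sufficiently small. Two large inner vertices with disjoint tiles are non-adjacent, and their cubes remain disjoint by Lemma~\ref{lem:disjoint}. Otherwise they share a junction and are adjacent.

At a 4-junction on the $i$-side of the flat node $u$, the $x_i$-interval of $C_v'$ begins where that of $C_u'$ ends, by construction. The other two pairs of intervals overlap in positive length for $\delta=0$, and hence for small $\delta$. So the contact is proper. If $u=F_i$, the interval of $C_v'$ begins at~0. By Lemma~\ref{lem:tiling}(b), this covers all large inner neighbors of $F_i$, and the remaining cubes stay in $\{x_i>0\}$.

At a 6-junction $o$, put $r_1=\varphi(o_1)$, $r_2=Y(v_3)$ and $r_3=Z(v_3)-s'_{v_3}$. Near $o$ the three cubes are
\[
\begin{aligned}
C'_{v_1}&:& x&\ge r_1,& y&\le Y(v_1),& z&\le Z(v_1),\\
C'_{v_2}&:& x&\le r_1,& y&\ge r_2,& z&\le Z(v_2),\\
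C'_{v_3}&:& x&\le r_1,& y&\le r_2,& z&\ge r_3.
\end{aligned}
\]
Here $Y(v_1)>r_2$ by the claim, and $Z(v_1),Z(v_2)>r_3$ by construction. So $C'_{v_1}$ makes proper contacts with $C'_{v_2}$ and $C'_{v_3}$ in the plane $x=r_1$. Also $C'_{v_2}$ makes a proper contact with $C'_{v_3}$ in the plane $y=r_2$.

\medskip\noindent
\textbf{The small vertices.} Let $r=(r_1,r_2,r_3)$ be as above, and consider the cube $K_o=r-[0,\delta]^3$. The displayed inequalities show that $C'_{v_i}$ covers the facet $x_i=r_i$ of $K_o$ and lies beyond it. Since $K_o$ shrinks to $o$ as $\delta\to0$, it misses all other cubes $C'_v$, the coordinate planes, and the cubes $K_{o'}$ of the other 6-junctions.

Apply the induction hypothesis to $T_o$, with $v_i$ in the role of $F_i$. Scale the resulting representation into $[0,\delta]^3$, and map it into $K_o$ by $p\mapsto r-p$. An inserted cube meets $C'_{v_i}$ exactly when its vertex is adjacent to $v_i$, and it then does so in a whole facet. All neighbors of an inner vertex of $T_o$ lie in $T_o$. Doing this at every 6-junction completes the representation.
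\end{proof}

\section{Conclusion and Open Questions}

Proper primal-dual representations of 3-connected planar graphs exist with every aspect ratio bound larger than~1, and in general not with the bound~1. A planar graph alone always has a proper representation with cubes. Several questions remain.

\begin{enumerate}
\item Can the representations of Theorems~\ref{thm:near} and~\ref{thm:cube} be computed in polynomial time? The only non-constructive step in our proofs is the use of Theorem~\ref{thm:schramm}.
\item Does every 3-connected plane graph have a proper primal-dual representation in which the vertices are cubes and the faces are arbitrary boxes?
\item Which 3-connected plane graphs have a proper primal-dual representation with cubes? The graph in Theorem~\ref{thm:no} has many separating triangles. Is 4-connectivity sufficient?
\end{enumerate}

\end{document}
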